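\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\om}{\bm\omega}
\newcommand{\sg}{\bm\sigma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the neutron asymmetry of oppositely magnetized states of a ferromagnetic film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using 3D neutron polarization analysis, Kovalev and Akselrod found different inductions in the two remanent states of a Co--Fe film with a symmetric hysteresis loop, and concluded that the states are inequivalent. We determine, for an arbitrary magnetic structure, the exact range of asymmetry that can appear when one state is simply the reverse of the other. A one-turn conical spiral is extremal. For films without depolarization we also give a necessary and sufficient condition for the neutron data to agree with equal and opposite remanences.
\end{abstract}

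\section{Introduction}

This work rests on one inequality. Let a film be measured in the same geometry in two states that are exact reverses of each other, ${\bf B}({\bf r})$ and $-{\bf B}({\bf r})$. Let $B_\pm$ be the inductions inferred from the neutron precession angle by the usual rule $\psi=\kappa BL$, where $L$ is the path in the film and $\kappa$ is the precession constant. Then
\begin{equation}\label{main}
|B_+-B_-|\le\frac{\kappa L}{4\pi}\,\bigl(2B_m^2-B_+^2-B_-^2\bigr),
\end{equation}
where $B_m$ bounds the mean of $|{\bf B}|$ along the neutron paths. Nothing else is assumed about the structure, and every pair $B_\pm$ allowed by (\ref{main}) occurs. The inequality holds with any depolarization if $\kappa LB_m\le2$, and for all $\kappa LB_m$ if there is none.

Kovalev and Akselrod \cite{KA} obtained $B_1=12840(200)$~G and $B_2=10400(300)$~G for the two remanent states of a film 3~$\mu$m thick. They inferred that the states differ physically and proposed a tentative model with monoclinic twins. The conflict with the symmetric hysteresis loop was left unexplained. Their inference uses the formula for a uniform field, which is also the basis of the Larmor precession method \cite{KOR}. Nonuniform fields are usually treated with statistical models of the domains \cite{HH,Rek}. It is known that a helical field adds a geometric phase to the precession \cite{BD}, and that non-coplanar fields can make neutron transmission change under field reversal \cite{Tat}. We know of no sharp bound on the resulting difference of precession angles.

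The closest mathematical results are the isoholonomic inequality \cite{Mon,HS}, which bounds the geometric phase of a single evolution, and the time-optimal control of two spins with different gyromagnetic ratios \cite{Ji}. The explicit case of \cite{Ji}, in which one spin is left unchanged, is the counterpart of the edge $B_-=0$ of our problem. The new step here is to turn the isoholonomic inequality into a differential inequality in the field amplitude and to integrate it through zero field. Our purpose is to decide, without a model of the film, when a measured asymmetry proves that two states are inequivalent.

\section{The films and the method of calculation}

The geometry is that of \cite{KA}. The film occupies $0<x<d$ and its easy axis is $z$. The beam lies in the $xy$ plane at an angle $\vartheta$ to the normal, so that $L=d/\cos\vartheta$. There is no external field. We use the standard description of a transmission experiment: the neutrons are monochromatic and follow parallel straight rays, and spin-dependent attenuation is neglected. The constant $\kappa$ is proportional to the wavelength and equals $0.106$~rad/(G\,cm) in \cite{KA}.

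For a given ray put $\Phi_r=\kappa\int|{\bf B}|\,dl$, with stray fields included. The only assumption on the film is that, on all rays,
\begin{equation}
\Phi_r\le\Phi\equiv\kappa LB_m .
\end{equation}
If stray fields are negligible, one may take the saturation induction for $B_m$.

We label the points of a ray by $t\in[0,1]$, proportional to the accumulated $\int|{\bf B}|\,dl$. The field becomes a vector $\om(t)$ with $|\om|=\Phi_r$ and $\int_0^1\om\,dt=\kappa\int{\bf B}\,dl$. The spin propagator obeys
\begin{equation}\label{prop}
\partial_tU=-\tfrac{i}{2}\,s\,\om(t)\cdot\sg\,U,\qquad U(0;s)=1 ,
\end{equation}
where $\sg$ are the Pauli matrices. The value $s=1$ describes the given state and $s=-1$ its reverse. Other real $s$ describe the same two states at other wavelengths. We write $E({\bf v})=\exp(-i{\bf v}\cdot\sg/2)$. This operator rotates the polarization by the angle $|{\bf v}|$ about ${\bf v}$, and $E({\bf v})=-1$ when $|{\bf v}|=2\pi$.

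The measured matrices $P_\pm$ are the beam averages of the rotations belonging to $U(1;\pm1)$. We define the apparent angles and inductions by
\begin{equation}\label{def}
\cos\psi_\pm=\tfrac12(\tr P_\pm-1),\qquad 0\le\psi_\pm\le\pi,\qquad B_\pm=\frac{\psi_\pm}{\kappa L}.
\end{equation}
An average of unit vectors has unit length only if the vectors coincide. Hence, without depolarization, almost all rays give the same rotation. In that case $\psi_\pm$ are the ordinary precession angles, as used in \cite{KA}, where they stay below $\pi$.

By a \emph{spiral} we mean a field $\om(t)$ obtained by rotating a fixed vector $\om_0$ through the angle $\rho t$ about a unit vector ${\bf k}$. It has one turn if $|\rho|=2\pi$, and a uniform field is a degenerate case. Passing to the rotating frame \cite{Rabi} gives
\begin{equation}\label{rabi}
U(1;s)=E(\rho{\bf k})\,E(s\om_0-\rho{\bf k}).
\end{equation}

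\section{Results and discussions}

The main result is the following, in which (\ref{ineq}) is (\ref{main}) written for the angles.

\medskip\noindent{\bf Theorem 1.} {\it
(a) On every ray the rotation angles $\psi_\pm\in[0,\pi]$ of a state and its reverse satisfy
\begin{equation}\label{ineq}
\psi_+^2+\psi_-^2+4\pi|\psi_+-\psi_-|\le2\Phi^2 .
\end{equation}
Equality requires a one-turn spiral.

(b) Every pair in $[0,\pi]^2$ satisfying (\ref{ineq}) is produced by a one-turn spiral with $\Phi_r\le\Phi$.

(c) Let $K$ be the set of pairs $(\cos\psi_+,\cos\psi_-)$ allowed by (\ref{ineq}). For a beam with arbitrary depolarization, the exact range of the pair defined by (\ref{def}) is the convex hull of $K$. If $\Phi\le2$, then $K$ is convex, so that (\ref{ineq}) itself describes this range.}

\medskip\noindent{\it Proof of (a).}
First fix $s$ and write $U(1;s)=E(\psi{\bf n})$, with real $\psi$ and a unit vector ${\bf n}$. Let $\chi_0$ be a unit spinor with ${\bf n}\cdot\sg\chi_0=\chi_0$, and put
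\[
\chi(t)=U(t;s)\chi_0,\qquad h=\int_0^1\chi^\dagger\,\om\cdot\sg\,\chi\,dt,\qquad \rho=\psi+2\pi\varepsilon,\quad\varepsilon=\pm1 .
\]
The spinor $\varphi(t)=e^{i\rho t/2}\chi(t)$ runs from $\chi_0$ to $-\chi_0$ on the unit sphere of $\mathbb C^2$. Its path has length at least $\pi$, so $\int_0^1|\dot\varphi|^2dt\ge\pi^2$. Since $\dot\varphi=\frac i2(\rho-s\om\cdot\sg)\varphi$, this reads
\begin{equation}\label{iso}
\rho^2-2\rho sh+s^2\Phi_r^2\ge4\pi^2 .
\end{equation}
This is a form of the isoholonomic inequality \cite{Mon,HS}.

Now let $s$ vary. We have $U(1;s)=c(s)-i{\bf v}(s)\cdot\sg$, with $c$ and ${\bf v}$ real analytic on the whole axis. If ${\bf v}\not\equiv0$, we can write ${\bf v}=w{\bf n}$ with an analytic scalar $w$ and an analytic unit vector ${\bf n}$. Indeed, near a zero $s_0$ one divides ${\bf v}$ by the highest possible power of $s-s_0$ and normalizes. The local factorizations are unique up to a common sign, so they continue along the axis. Then $c+iw=e^{i\psi/2}$ defines an analytic $\psi(s)$ with $\psi(0)=0$ and $U(1;s)=E(\psi{\bf n})$. If ${\bf v}\equiv0$, take $\psi\equiv0$ and any fixed ${\bf n}$.

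Equation (\ref{prop}) gives
\[
U(1;s)^\dagger\,\partial_sU(1;s)=-\frac i2\int_0^1U(t;s)^\dagger\,\om\cdot\sg\,U(t;s)\,dt .
\]
Take the expectation value in $\chi_0$. The right side gives $-ih/2$. The left side gives $-i\psi'/2$, because ${\bf n}\cdot{\bf n}'=0$. Thus $h=\psi'(s)$, which is the Hellmann--Feynman relation.

The function $b(s)=\psi(s)/s$ is analytic also at $s=0$. Substituting $\rho=sb+2\pi\varepsilon$ and $h=b+sb'$ into (\ref{iso}), we get
\[
s^2\bigl(\Phi_r^2-b^2-2sbb'-4\pi\varepsilon b'\bigr)\ge0 .
\]
Both signs of $\varepsilon$ are allowed. Therefore, for all real $s$,
\begin{equation}\label{mono}
4\pi\,|b'(s)|\le\frac{d}{ds}\Bigl[s\bigl(\Phi_r^2-b(s)^2\bigr)\Bigr].
\end{equation}
This law relates any two wavelengths in either state. Integration from $-1$ to $1$ gives
\begin{equation}\label{int}
b(1)^2+b(-1)^2+4\pi|b(1)-b(-1)|\le2\Phi_r^2 .
\end{equation}
The angle $\psi_\pm$ is the distance from $b(\pm1)$ to the nearest multiple of $2\pi$. Hence $\psi_\pm\le|b(\pm1)|$ and $|\psi_+-\psi_-|\le|b(1)-b(-1)|$, and (\ref{ineq}) follows.

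Equality in (\ref{ineq}) forces equality in (\ref{int}), and so in (\ref{iso}) for one sign $\varepsilon$ and all $s\in[-1,1]$. Take $s=1$. Then $\varphi$ traverses half of a great circle at constant speed. The spinors $-i\sigma_j\chi_0$ form an orthonormal basis of the tangent space at $\chi_0$, so $\varphi(t)=E(2\pi t{\bf k})\chi_0$ for some unit vector ${\bf k}$. Let $\tilde\om(t)$ be $\om(t)$ rotated by $-2\pi t$ about ${\bf k}$. The equation for $\varphi$ becomes
\[
\tilde\om(t)\cdot\sg\,\chi_0=(\rho+2\pi{\bf k}\cdot\sg)\chi_0 .
\]
The right side is constant, and $|{\bf a}\cdot\sg\chi_0|=|{\bf a}|$ for every real vector ${\bf a}$. So $\tilde\om$ is constant and $\om$ is a one-turn spiral.

\medskip\noindent{\it Proof of (b).}
Exchanging the states if necessary, let $\psi_+\ge\psi_-$, and put
\[
\mu=\tfrac12(\psi_++\psi_-),\qquad\delta=\tfrac12(\psi_+-\psi_-).
\]
Take the spiral with ${\bf k}=\hat{\bf z}$ and $\rho=-2\pi$ whose components along and across $z$ are
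\begin{equation}\label{spiral}
\omega_\parallel=\mu\Bigl(1+\frac{\delta}{2\pi}\Bigr),\qquad
\omega_\perp^2=\delta(4\pi+\delta)\Bigl(1-\frac{\mu^2}{4\pi^2}\Bigr).
\end{equation}
Then $\Phi_r^2=\mu^2+\delta^2+4\pi\delta$, which is half the left side of (\ref{ineq}). Also
\[
|\pm\om_0+2\pi\hat{\bf z}|^2=\Phi_r^2+4\pi^2\pm4\pi\omega_\parallel=(2\pi+\delta\pm\mu)^2=(2\pi\pm\psi_\pm)^2 .
\]
By (\ref{rabi}) the two rotation angles are $\psi_+$ and $\psi_-$.

\medskip\noindent{\it Proof of (c).}
The pair $(\cos\psi_+,\cos\psi_-)$ of the beam is the average of the pairs of its rays. With (a) and (b), this gives the convex hull.

Let $0<\Phi\le2$. If $\psi_+\ge\psi_-$, the left side of (\ref{ineq}) is at least $2\psi_+^2$, because $\psi_++\psi_-\le2\pi$. So (\ref{ineq}) implies $\psi_\pm\le\Phi$. On $[0,\Phi]$ define $f(\psi)$ by
\[
(2\pi+f)^2+(2\pi-\psi)^2=8\pi^2+2\Phi^2,\qquad\psi\le f(\psi)\le\Phi ,
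\]
and define $F$ by $F(\cos\psi)=\cos f(\psi)$. Then $K$ is the part of the square $[\cos\Phi,1]^2$ in which $c_+\ge F(c_-)$ and $c_-\ge F(c_+)$, where $c_\pm=\cos\psi_\pm$. It suffices to show that $F$ is convex.

Put $u=1/(2\pi-\psi)$ and $v=1/(2\pi+f)$, so that $v<u$. Then $f'=v/u$ and $F'=v\sin f/(u\sin\psi)>0$. Using $\cot f\le\cot\psi$, we find
\[
u\,\frac{d\ln F'}{d\psi}=v\cot f-u\cot\psi-u^2-v^2\le-(u-v)\cot\psi-u^2-v^2 .
\]
This is negative for $\psi\le\pi/2$. For $\pi/2<\psi\le2$ we have $0.212<u<0.234$, $v>0.120$ and $-\cot\psi<0.458$. The first term is then below $0.053$, while $u^2+v^2>0.059$, so the expression is again negative. Thus $F'$ increases with $\cos\psi$, and $F$ is convex. \hfill$\square$

\medskip
We turn to the comparison with magnetic measurements. A hysteresis loop records the mean magnetization, and two states can have opposite means without being exact reverses. In an unbounded film the lateral average of the in-plane demagnetizing field vanishes. So the in-plane part of the true mean induction $\bar{\bf B}$, the beam average of $L^{-1}\int{\bf B}\,dl$, is $4\pi$ times that of the mean magnetization.

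\medskip\noindent{\bf Theorem 2.} {\it
Let a state rotate the polarization without depolarization by $\psi\in[0,\pi]$ about ${\bf n}$, and let $\Phi+\psi<2\pi$. Then $\psi\le\Phi$, and the exact range of its mean induction along ${\bf n}$ is
\begin{equation}\label{mean}
-\frac{\Phi^2-\psi^2}{4\pi-2\psi}\le\kappa L\,\bar{\bf B}\cdot{\bf n}-\psi\le\frac{\Phi^2-\psi^2}{4\pi+2\psi}.
\end{equation}
In particular, let two such states give rotations by $\psi_1$ about $\hat{\bf z}$ and by $\psi_2\le\psi_1$ about $-\hat{\bf z}$. These data are compatible with equal and opposite remanences along $z$ if and only if
\begin{equation}\label{loop}
\psi_1-\psi_2\le\frac{\Phi^2-\psi_1^2}{4\pi-2\psi_1}+\frac{\Phi^2-\psi_2^2}{4\pi+2\psi_2}.
\end{equation}}

\noindent{\it Proof.}
On almost every ray $U(1;1)=\pm E(\psi{\bf n})$. The path $\chi(t)$ has length $\Phi_r/2$. The lower sign would require a length of at least $\pi-\psi/2>\Phi/2$, so the upper sign holds, and then $\psi\le\Phi_r$.

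With $\rho=\psi\pm2\pi$, the spinor $e^{-i\rho t/2}U(t;1)^\dagger\chi_0$ runs from $\chi_0$ to $-\chi_0$. Its squared speed is $\frac14(\rho^2-2\rho\,\om\cdot{\bf n}+\Phi_r^2)$. As in (\ref{iso}),
\[
\rho^2-2\rho\int_0^1\om\cdot{\bf n}\,dt+\Phi^2\ge4\pi^2 .
\]
Averaging over the beam and taking the two values of $\rho$ gives (\ref{mean}).

For the converse, take a spiral about ${\bf n}$ with $\rho=\psi\pm2\pi$, $|\om_0|=\Phi$ and $|\om_0-\rho{\bf n}|=2\pi$. Such an $\om_0$ exists because $\psi\le\Phi<2\pi$. By (\ref{rabi}), $U(1;1)=-E(\rho{\bf n})=E(\psi{\bf n})$. Moreover $\rho^2-2\rho\,\om_0\cdot{\bf n}+\Phi^2=4\pi^2$, so both ends of (\ref{mean}) are attained. Lowering $|\om_0|$ from $\Phi$ to $\psi$ gives all intermediate values. Finally, (\ref{loop}) says that the intervals (\ref{mean}) of the two states overlap. \hfill$\square$

\medskip
An exact reversal can also give an asymmetry with no depolarization at all. Let the ray first cross a flat spiral with ${\bf k}=\hat{\bf z}$, $\om_0\perp\hat{\bf z}$, $\rho=\delta-2\pi$ and $|\om_0|^2=\delta(4\pi-\delta)$. Here $|\pm\om_0-\rho\hat{\bf z}|=2\pi$, so by (\ref{rabi}) this layer acts as $E(\delta\hat{\bf z})$ in both states. Let it be followed by a uniform layer acting as $E(\pm\mu\hat{\bf z})$. The two states then give pure rotations, by $\psi_+=\mu+\delta$ about $\hat{\bf z}$ and by $\psi_-=\mu-\delta$ about $-\hat{\bf z}$. These are exactly the matrices of two uniform films with different inductions. The field required is
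\begin{equation}\label{two}
\Phi_r=\mu+\sqrt{\delta(4\pi-\delta)},
\end{equation}
which is at most $\sqrt2$ times the minimum allowed by (\ref{ineq}).

So far the field has been prescribed along a ray, whereas in a film it must obey magnetostatics. If ${\bf M}$ depends only on the depth, then $B_x=0$. A half-turn $C$ about the normal then maps ${\bf B}$ to $-{\bf B}$, so $P_-=CP_+C$ and $\psi_+=\psi_-$. This is the coplanarity argument of \cite{Tat}. An asymmetry between exact reverses therefore needs lateral structure.

With lateral structure, all the fields constructed above can be approached as closely as desired. Given one of them, with axis $z$, put ${\bf m}(x)=\om(x/d)/(\kappa L)$ inside the film and ${\bf m}=0$ outside. Let $4\pi{\bf M}(x,z)$ be ${\bf m}(x)$ rotated by the angle $qz$ about $z$, with $q>0$. This magnetization has constant modulus in the film. With $g=m_x+im_y$ we have $4\pi\operatorname{div}{\bf M}=\operatorname{Re}(g'e^{iqz})$, where $g'$ includes the jumps of $g$. The demagnetizing field is
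\[
{\bf H}=\nabla\operatorname{Re}\bigl[(G*g')(x)\,e^{iqz}\bigr],\qquad G(x)=\frac{e^{-q|x|}}{2q}.
\]
Since $\int|G|\,dx=q^{-2}$ and $\int|G'|\,dx=q^{-1}$, every ray satisfies
\begin{equation}\label{stray}
\kappa\int|{\bf H}|\,dl\le\frac{2\kappa V}{q\cos\vartheta},
\end{equation}
where $V<\infty$ is the total variation of $g$.

By Duhamel's formula, the right side of (\ref{stray}) bounds the change that ${\bf H}$ makes in the rotation matrix. It also bounds the change in $\Phi_r$, and it tends to zero as $q\to\infty$. Without ${\bf H}$, each ray has constant $z$ and sees the prescribed field turned about $z$ by a constant angle. This changes neither the trace of the rotation nor a rotation about $z$. The mean magnetization lies along $z$ and has the prescribed value. Hence magnetostatics does not allow (\ref{ineq}), (\ref{mean}) or (\ref{loop}) to be tightened.

Table~\ref{tab} applies the results to the inductions of \cite{KA}. These were extracted from scans over $\vartheta$ up to $80^\circ$, so each row shows what follows if they hold at that particular angle.

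\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$\vartheta$ & $L$, $\mu$m & Equal remanences: & Exact reversal: & Exact reversal:\\
 & & threshold (\ref{loop}) & necessary (\ref{ineq}) & sufficient (\ref{two})\\
\hline
$0^\circ$ & 3.0 & 24.8 & 24.9(1.4) & 33.5\\
$60^\circ$ & 6.0 & 19.4 & 19.4(0.9) & 27.1\\
$80^\circ$ & 17.3 & 14.7 & 14.8(0.4) & 20.7\\
\hline
\end{tabular}
\caption{Values of $B_m$, in kG, needed for apparent inductions of 12840~G and 10400~G without depolarization. The errors in the fourth column are propagated from those of \cite{KA}, taken as independent. The first two entries of that column remain valid with any depolarization.\label{tab}}
\end{table}

The saturation induction of Fe--Co alloys reaches about 24.5~kG \cite{Boz}. At $80^\circ$, two exactly reversed states with $4\pi M_s=20.7$~kG reproduce both reported inductions, with vanishing depolarization and with equal and opposite remanences. Data at this angle therefore neither conflict with a symmetric loop nor prove that the states are inequivalent.

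At normal incidence the position is different. If the same two values hold there, and $B_m$ is significantly below $24.9(1.4)$~kG, then no magnetic structure can make one state the reverse of the other. The conclusion of \cite{KA} would then follow without the assumption of a uniform field. Without depolarization, practically the same condition would also exclude equal remanences. Such a violation would not identify the cause, since a pinned part of the magnetization could produce it as well as a change in the twins. The right side of (\ref{main}) is proportional to $\kappa L$, so the decisive measurements are those at short paths and short wavelengths.

It is not claimed that the films of \cite{KA} contain spirals, or that one of our examples fits their whole angular scan. The examples establish sharpness within the straight-ray description, and their micromagnetic stability has not been examined. One narrower question is settled only in part. If exact reversal is required together with pure rotations about $\pm\hat{\bf z}$, the least $B_m$ lies between the last two columns of Table~\ref{tab}, and its exact value is not determined here.

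\begin{thebibliography}{99}
\bibitem{KA} A.V. Kovalev, L.A. Akselrod, On direction of spontaneous magnetization in a ``cubic'' ferromagnet, arXiv:cond-mat/0011424.
\bibitem{KOR} S.V. Kozhevnikov, F. Ott, F. Radu, Neutron methods for the direct determination of the magnetic induction in thick films, arXiv:1511.05421.
\bibitem{HH} O. Halpern, T. Holstein, Phys. Rev. 59 (1941) 960.
\bibitem{Rek} M.Th. Rekveldt, Z. Phys. 259 (1973) 391.
\bibitem{BD} T. Bitter, D. Dubbers, Phys. Rev. Lett. 59 (1987) 251.
\bibitem{Tat} D.A. Tatarskiy, A.V. Petrenko, S.N. Vdovichev, O.G. Udalov, Yu.V. Nikitenko, A.A. Fraerman, Nonreciprocal transmission of neutrons through the noncoplanar magnetic system, arXiv:1412.3222.
\bibitem{Mon} R. Montgomery, Commun. Math. Phys. 128 (1990) 565.
\bibitem{HS} N. H\"ornedal, O. S\"onnerborn, Tight lower bounds on the time it takes to generate a geometric phase, arXiv:2305.12156.
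\bibitem{Ji} Y. Ji, J. Bian, M. Jiang, D. D'Alessandro, X. Peng, Time-optimal control of independent spin-1/2 systems under simultaneous control, arXiv:1810.07905.
\bibitem{Rabi} I.I. Rabi, Phys. Rev. 51 (1937) 652.
\bibitem{Boz} R.M. Bozorth, Ferromagnetism, Van Nostrand, New York, 1951.
\end{thebibliography}

\end{document}
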